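# Integral equivalence for almost all primes in Scott's family, and a general construction of integral Gassmann triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a prime $p\equiv\pm29\pmod{120}$, Sutherland proved that the two conjugacy classes of subgroups $A_5$ in $\mathrm{PSL}_2(p)$ are solvably equivalent. Their integral permutation modules were known to be isomorphic only for $p=29$. We prove that they are isomorphic for every such $p>5\cdot10^6$. We also construct an integral Gassmann triple from any two Gassmann triples of coprime orders. The same construction gives integrally equivalent number fields with non-isomorphic adele rings.

## 1. Introduction

Subgroups $H_1,H_2$ of a finite group $G$ are *$R$-equivalent* if $R[G/H_1]\cong R[G/H_2]$ as $RG$-modules. For $R=\mathbf Q$ this is Gassmann equivalence, and for $R=\mathbf Z$ it is *integral equivalence*. They are *solvably equivalent* if $G/H_1\cong G/H_2$ as $K$-sets for every solvable $K\le G$.

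When $G$ is a Galois group over $\mathbf Q$, the same terms apply to the fixed fields. Prasad [Pr] showed that integrally equivalent fields have isomorphic idele groups, idele class groups and class groups.

### Previous results

Let $p\equiv\pm29\pmod{120}$ be prime. Scott [Sc] observed that the two classes of $A_5$ in $\mathrm{PSL}_2(p)$ are $\mathbf Z_\ell$-equivalent for every prime $\ell$, and proved that they are integrally equivalent for $p=29$. Sutherland's main theorem [Su, Theorem 3.9] is that they are always solvably equivalent. He also showed that solvable equivalence does not in general imply integral equivalence.

In 2026, Karshon, Lubotzky, McReynolds, Reid and Shusterman [KLMRS] pulled back Scott's example to obtain non-isomorphic integrally equivalent subgroups. They record that integral equivalence in Scott's family is known only for $p=29$, and they list pullbacks and products of that example as the only other known constructions.

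One further source should be credited. Hertweck [He] constructed a metabelian group $X$ with a non-inner automorphism induced by a unit of $\mathbf ZX$. The graph of this automorphism and the diagonal are then nonconjugate, integrally equivalent subgroups of $X\times X$.

### New results

**Theorem A.** *Let $p\equiv\pm29\pmod{120}$ be a prime with $p>5\cdot10^6$. If $H_1,H_2\cong A_5$ are nonconjugate subgroups of $G=\mathrm{PSL}_2(p)$, then $\mathbf Z[G/H_1]\cong\mathbf Z[G/H_2]$.*

By inflation, the same holds for the preimages in $\mathrm{SL}_2(p)$. Thus all but finitely many of the pairs in Sutherland's theorem are integrally equivalent, and infinitely many simple groups contain nonconjugate integrally equivalent subgroups. By Zywina's theorem [Zy], each pair is realized by non-isomorphic number fields of degree $p(p^2-1)/120$.

The primes $29<p<5\cdot10^6$ are **not** settled here. For each of them, Proposition 8 gives a sufficient condition, namely that an explicit matrix over $\mathbf F_2$ has rank 15. I have not carried out this finite computation.

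**Theorem B.** *Let $H_0,H_1\le G$ and $H_0',H_1'\le G'$ be $\mathbf Q$-equivalent pairs. Suppose that for every prime $\ell$ at least one pair is $\mathbf Z_\ell$-equivalent. Put $H_{ij}=H_i\times H_j'$. Then*
$$\Delta_1=H_{11}\times H_{00}\times H_{00},\qquad \Delta_2=H_{10}\times H_{01}\times H_{00}$$
*are integrally equivalent in $\Gamma=(G\times G')^3\rtimes S_3$. If both given pairs are nonconjugate, so are $\Delta_1,\Delta_2$.*

The local hypothesis holds, for example, whenever $|H_0|$ and $|H_0'|$ are coprime.

A finite group is *hypo-elementary* if, for some prime $\ell$, it has a normal $\ell$-subgroup with cyclic quotient.

**Corollary C.**

1. *A finite group $K$ is hypo-elementary if and only if $\Gamma/\Delta_1\cong\Gamma/\Delta_2$ as $K$-sets for every finite group $\Gamma\ge K$ and all integrally equivalent $\Delta_1,\Delta_2\le\Gamma$.*
2. *For every prime $q$ there are integrally equivalent number fields $F_1,F_2$ such that $F_1$ embeds in $\mathbf Q_q$ and $F_2$ does not. In particular, their adele rings are not isomorphic.*

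Sutherland asked whether integral equivalence implies solvable equivalence [Su, Question 3.6], and whether it implies local isomorphism of number fields [Su, §3]. A counterexample to the first implication is implicit in Hertweck's work. Part 1 determines exactly which groups $K$ can witness the failure. Part 2 answers the second question.

**Outline.** For Theorem A, an acyclic $A_5$-complex shows that the two modules are stably isomorphic. The obstructions to cancellation lie at $2,3,5,p$. We control the first three directly. We remove the last with units of the group ring of a torus, and Weil's bound shows that there are enough such units. Section 7, on Theorem B and Corollary C, depends only on Section 2.

## 2. Determinants

Write $X_\ell=\mathbf Z_\ell\otimes X$. Let $\Gamma$ be a finite group, let $R$ be one of $\mathbf Z,\mathbf Z_\ell,\mathbf Q,\mathbf Q_\ell$, and let $\bar R$ be an algebraic closure of its fraction field. For an automorphism $a$ of an $R\Gamma$-lattice $X$ and an irreducible representation $\chi$ over $\bar R$, put
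$$\operatorname{Det}(a)(\chi)=\det\bigl(a\mid\operatorname{Hom}_\Gamma(\chi,\bar R\otimes_R X)\bigr).$$
We regard $\operatorname{Det}(a)$ as a central unit of $\mathbf Q\otimes R\Gamma$. It is the reduced norm of $a$ in $\operatorname{End}_\Gamma(\mathbf Q\otimes X)$, extended by $1$ at the characters not occurring in $X$. Put $\mathcal D(X)=\operatorname{Det}(\operatorname{Aut}X)$.

The next two lemmas are standard tools from the Eichler–Jacobinski theory of genera [Jac].

**Lemma 1.** *Let $X,Y$ be $\mathbf Z\Gamma$-lattices, and suppose that no simple factor of $E=\operatorname{End}_\Gamma(\mathbf QX)$ is a totally definite quaternion algebra. Suppose there are isomorphisms $f_0:\mathbf QX\to\mathbf QY$ and $f_\ell:X_\ell\to Y_\ell$ with $\operatorname{Det}(f_0^{-1}f_\ell)=1$ for every prime $\ell$. Then $X\cong Y$.*

*Proof.* For almost all $\ell$ we have $f_0X_\ell=Y_\ell$, and there we replace $f_\ell$ by $f_0$. Let $E^1$ be the algebraic group of elements of reduced norm one. The set
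$$\prod_\ell f_0^{-1}f_\ell\cdot\bigl(\operatorname{Aut}X_\ell\cap E^1(\mathbf Q_\ell)\bigr)$$
is nonempty and open in the group of finite adelic points of $E^1$. By strong approximation [PR, Theorem 7.12], it contains some $\gamma\in E^1(\mathbf Q)$. Then $f_0\gamma X_\ell=Y_\ell$ for all $\ell$, so $f_0\gamma X=Y$. ∎

**Lemma 2.** *Let $R=\mathbf Q$ or $\mathbf Z_\ell$, and let $a\in\operatorname{Aut}X$. There are $a_Y\in\operatorname{Aut}Y$, one for each isomorphism type $Y$ of indecomposable summand of $X$, such that*
$$\det\Phi(a)=\prod_Y\det\Phi(a_Y)$$
*for every additive functor $\Phi$ to finite-dimensional vector spaces. In particular, $\operatorname{Det}(a)=\prod_Y\operatorname{Det}(a_Y)$.*

*Proof.* Write $a$ as a matrix with respect to a decomposition into indecomposables. Their endomorphism rings are local, so $a^{-1}a=1$ shows that some entry in the first column is an isomorphism. After a row operation, the first diagonal entry is one. Clear the first row and column, and continue by induction.

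This writes $a$ as a product of a diagonal automorphism and automorphisms $1+\nu$ with $\nu^2=0$. The latter have determinant $1$ under every $\Phi$. Finally, multiply together the diagonal entries belonging to each type $Y$. ∎

## 3. Notation and standard facts

Throughout Sections 3–6, $p>29$ is a prime with $p\equiv29\varepsilon\pmod{120}$, where $\varepsilon=\pm1$. Thus $p\ge149$. Put
$$G=\mathrm{PSL}_2(p),\quad \tilde G=\mathrm{PGL}_2(p),\quad n=\frac{p+\varepsilon}2,\quad d=\frac{p-\varepsilon}4,\quad m=\frac{p-29\varepsilon}{120}.$$
Then $n$ and $d$ are odd, $15\mid n$, and $m\ge1$. For the following facts about $G$, see [Hu, II.8], [Bo] and [Bu]. For cyclic blocks, see [Al].

**Subgroups.** The group $\tilde G$ has cyclic subgroups $\tilde T,\tilde T'$ of orders $2n,4d$. Every nonidentity element of order prime to $p$ lies in exactly one conjugate of one of them. They meet $G$ in groups $T,T'$ of orders $n,2d$.

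Let $s$ be the involution of $\tilde T$. Then $s\notin G$, and we write $\sigma$ for conjugation by $s$. Every nontrivial subgroup of $T$ has normalizer $\tilde N=N\times\langle s\rangle$ in $\tilde G$, where $N=T\rtimes\langle w\rangle\le G$ is dihedral of order $2n$.

All involutions of $G$ are conjugate. A Klein four-subgroup of $G$ has normalizer $A_4$ in $G$ and $S_4$ in $\tilde G$. There are two classes of $A_5$ in $G$, and $\sigma$ interchanges them. Fix $H\cong A_5$ in $G$ and put
$$M=\mathbf Z[G/H].$$

**Characters.** Let $\kappa$ be the quadratic character of $T'$. It takes the value $-1$ on the involution. In the table, $\theta\ne1$ and $\varphi\ne1,\kappa$ are characters of $T$ and $T'$, taken up to inversion.

| Character | Degree | On $T\setminus1$ | On $T'\setminus1$ | Multiplicity in $M$ |
|---|---|---|---|---|
| $1$ | $1$ | $1$ | $1$ | $1$ |
| $\mathrm{St}$ | $p$ | $-\varepsilon$ | $\varepsilon$ | $2m$ |
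| $\chi_\theta$ | $4d$ | $-\varepsilon(\theta+\theta^{-1})$ | $0$ | $\ge(4d-88)/60$ |
| $\psi_\varphi$ | $2n$ | $0$ | $\varepsilon(\varphi+\varphi^{-1})$ | $(2n\pm30)/60$ |
| $\eta,\eta'$ | $n$ | $0$ | $\varepsilon\kappa$ | $m$ |

The last column is obtained by averaging over $H$, and the sign in it is the sign of $\psi_\varphi$ at an involution. In particular, **every irreducible character occurs in $M$**.

All Schur indices are $1$ [Jan]. The characters $\eta,\eta'$ are Galois conjugate, with field $\mathbf Q(\sqrt{\varepsilon p})$. The automorphism $\sigma$ interchanges them and fixes the other irreducible characters.

We extend $\mathrm{St}$ to $\tilde G$ as the permutation character on $\mathbf P^1(\mathbf F_p)$ minus $1$. Its values are $-\varepsilon$ on $\tilde T\setminus1$ and $\varepsilon$ on $\tilde T'\setminus1$.

**Blocks.** Let $\mathbf k$ be a sufficiently large finite field of characteristic $\ell$, and write $P(S)$ for the projective cover of $S$.

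- **(B1)** For odd $\ell\ne p$, every simple $\mathbf kG$-module is the reduction of an ordinary irreducible representation.
- **(B2)** For $\ell=3,5$, the blocks of positive defect have cyclic defect groups and are the Brauer correspondents of the blocks of $N$. Each nonprincipal one, like its correspondent, has a single simple module. The principal block has two simple modules, $\mathbf k$ and $S_0$. The composition factors of $\mathbf k[\mathbf P^1(\mathbf F_p)]$ are one copy of $S_0$ and at most two trivial modules.
- **(B3)** For $\ell=2$, the $\chi_\theta$ have defect zero, and the pairs $\{\psi_\varphi,\psi_{\varphi\kappa}\}$ are blocks with defect group of order 2. The principal block is $\{1,\mathrm{St},\eta,\eta'\}$. Its nontrivial simple modules $S_+,S_-$ have projective covers with characters $\mathrm{St}+\eta$ and $\mathrm{St}+\eta'$.
- **(B4)** For $\ell=p$, the simple modules are $L_k=\operatorname{Sym}^{2k}(\mathbf F_p^2)$, for $0\le k\le(p-1)/2$. They are absolutely simple. An element of order $r$ prime to $p$ has eigenvalues $\zeta^j$ on $L_k$, where $|j|\le k$ and $\zeta$ has order $r$. Both $\eta$ and $\eta'$ reduce to $L_{(n-1)/2}$.

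**Permutation lattices** [Bro]. A summand $X$ of a permutation $\mathbf Z_\ell G$-lattice has a Brauer quotient $X(Q)$ at each $\ell$-subgroup $Q$. This is an additive functor of the restriction of $X$ to $N_G(Q)$, and $\mathbf Z_\ell[\Omega](Q)=\mathbf F_\ell[\Omega^Q]$. The character of $X$ at an $\ell$-element $g$ is $\dim X(\langle g\rangle)$.

If $X$ is indecomposable, then $X(Q)\ne0$ exactly when $Q$ lies in a vertex. If $Q$ is a vertex, then $X(Q)$ is an indecomposable projective module for $N_G(Q)/Q$ and is the Green correspondent of $X/\ell X$. These lattices are determined by their reductions, and decompositions of their reductions lift. All this remains true after unramified extension of scalars.

## 4. A stable isomorphism

Write $D_{10}$ for the dihedral group of order 10. Using subgroups of $H$, put
$$V=\mathbf Z[G/A_4]\oplus\mathbf Z[G/D_{10}]\oplus\mathbf Z[G/S_3]\oplus\mathbf ZG,\qquad W=\mathbf Z[G/C_3]\oplus\mathbf Z[G/C_2]^2.$$

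**Lemma 3.** $V\cong M\oplus W$.

*Proof.* We use the acyclic complex of Floyd and Richardson [FR], the 2-skeleton of the Poincaré dodecahedral space. The group $H$ acts transitively on its 5 vertices, 10 edges and 6 pentagons, with stabilizers $A_4,S_3,D_{10}$. Its barycentric subdivision gives an exact sequence
$$0\to\mathbf ZH\to\mathbf Z[H/C_3]\oplus\mathbf Z[H/C_2]^2\to\mathbf Z[H/A_4]\oplus\mathbf Z[H/S_3]\oplus\mathbf Z[H/D_{10}]\to\mathbf Z\to0.$$
The last surjection splits because $\gcd(5,10,6)=1$. The first injection has torsion-free cokernel, so its dual is a surjection onto a free $\mathbf ZH$-module. Hence it also splits, and so does the whole sequence. Now induce to $G$. ∎

Fix an identification $V=M\oplus W$. Call a linear bijection $f$ of a $G$-module *odd* if $f(gx)=\sigma(g)f(x)$. An odd automorphism of $M$ is an isomorphism from $M$ to its twist $M^\sigma\cong\mathbf Z[G/\sigma(H)]$. Our aim is to construct one.

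For each stabilizer $K$ in the definitions of $V$ and $W$, choose $\tilde K\le\tilde G$ with $\tilde K\cap G=K$ and $[\tilde K:K]=2$, as follows.

- For $K=D_{10},S_3,C_2,1$, conjugate $K$ into $N$ within $G$, and put $\tilde K=K\times\langle s\rangle$.
- Conjugate $A_4$ within $G$ so that it contains the subgroup $C_3$ of $T$. Put $\tilde A_4=S_4$ and $\tilde C_3=N_{S_4}(C_3)$.

Since $\tilde G/\tilde K=G/K$, this extends $V,W$ to $\tilde G$-lattices $\tilde V,\tilde W$. The element $s$ acts on them by odd involutions $s_V,s_W$.

We have $\dim\mathrm{St}^{\tilde K}=\frac12(\dim\mathrm{St}^K+\mu_K)$, where $\mu_K$ is the mean of $\mathrm{St}$ on $\tilde K\setminus K$. For $K=A_4$ this coset has six involutions and six elements of order 4, so $\mu_K=0$. For the other $K$, all its elements are conjugate into $\tilde T$, so $\mu_K=-\varepsilon$. Each of $V,W$ has three summands of the latter kind. Therefore
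$$\langle\tilde V,\mathrm{St}\rangle_{\tilde G}-\langle\tilde W,\mathrm{St}\rangle_{\tilde G}=\tfrac12\langle M,\mathrm{St}\rangle_G=m.\tag{1}$$

Since $V\cong V^\sigma$ and $W\cong W^\sigma$, the Krull–Schmidt theorem gives an odd automorphism $f_\ell$ of $M_\ell$ for every $\ell$. Put
$$a_\ell=s_V\circ(f_\ell\oplus s_W)\in\operatorname{Aut}V_\ell.$$
Write $z^\sigma(\chi)=z(\chi\circ\sigma)$. Conjugating $a$ by an odd automorphism replaces $\operatorname{Det}(a)$ by $\operatorname{Det}(a)^\sigma$. So $\mathcal D(M_\ell)$ is $\sigma$-stable, and $(s_Va_\ell)^2=f_\ell^2\oplus1$ gives
$$\operatorname{Det}(a_\ell)^\sigma\operatorname{Det}(a_\ell)=\operatorname{Det}(f_\ell^2).\tag{2}$$

For $a\in\operatorname{Aut}V_\ell$, let $[a]_\ell$ be the class of $\operatorname{Det}(a)$ in
$$\mathcal C_\ell=\mathcal D(V_\ell)/\mathcal D(M_\ell).$$
This abelian group is finite. Indeed, $\mathcal D(V_\ell)$ is compact, while $\mathcal D(M_\ell)$ is open in $Z(\mathbf Q_\ell G)^\times$ because the reduced norm is open and every irreducible character occurs in $M$.

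## 5. The local obstructions

Call an indecomposable summand of $V_\ell$ *missing* if it is not isomorphic to a summand of $M_\ell$. Missing summands are summands of $W_\ell$. By Lemma 2,
$$\operatorname{Det}(a)\equiv\prod_{Y\text{ missing}}\operatorname{Det}(a_Y)\pmod{\mathcal D(M_\ell)}.\tag{3}$$
Put
$$\mathcal K=\{1,2,3,4,5,7,8,9,11,13,14,17,19,23,29\}.$$

**Lemma 4.** *The only possible missing summands are as follows.*

1. *For $\ell\notin\{2,3,5,p\}$ there are none, so $\mathcal C_\ell=1$.*
2. *For $\ell=p$, they are the $P(L_k)$ with $k\in\mathcal K$.*
3. *For $\ell=5$, the only one is $P(\mathbf F_5)$. For $\ell=3$, they are $P(\mathbf F_3)$ and the lattice $Y_{\rm sgn}$ with vertex $C_3$ whose Brauer quotient is the projective cover of the sign module of $N/C_3$.*
4. *For $\ell=2$, they lie in the principal block.*

*Proof.* By Krull–Schmidt, being a summand can be tested after a finite unramified extension of scalars. We use one with residue field $\mathbf k$.

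(1), (2). Here $V_\ell$ is projective, and $P(S)$ occurs in $M_\ell$ with multiplicity $\dim S^H$. For $\ell\ne p$ this is positive by (B1) and the table.

For $\ell=p$, use the character identity $1_{C_2}^H+1_{C_3}^H+1_{C_5}^H=1_1^H+2\cdot1_H$ and the formula $\dim L_k^{C_r}=2\lfloor k/r\rfloor+1$. They give
$$\dim L_k^H=1-k+\lfloor k/2\rfloor+\lfloor k/3\rfloor+\lfloor k/5\rfloor.$$
This increases by $1$ when $k$ increases by $30$, and it vanishes exactly on $\mathcal K$.

(3). Let $Q\le T$ have order $\ell$. Every nonprojective indecomposable summand of $V_\ell$ has vertex $Q$. By Sylow's theorem in $H$, the group $N$ is transitive on $(G/H)^Q$, with dihedral stabilizer of order $2\ell$. Thus
$$M_\ell(Q)\cong\operatorname{Ind}_{\langle w\rangle}^{N/Q}\mathbf k.$$
The simple modules of the dihedral group $N/Q$ are the trivial module, the sign module and two-dimensional modules. Each of their projective covers occurs here exactly once, except that the cover of the sign module does not occur. Since $W_5$ is projective, this proves the assertion for nonprojective summands.

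It remains to show that $P(S)$ occurs in $M_\ell$ for every nontrivial simple $S$. In defect zero this follows from the table.

Suppose $S$ lies in a nonprincipal block $b$ of positive defect. The Green correspondence respects Brauer correspondents. So (B2) and the description of $M_\ell(Q)$ show that $bM_\ell$ has at most one nonprojective indecomposable summand, counted with multiplicity. In a cyclic block with one simple module, every indecomposable $\mathbf kG$-module is a quotient of $P(S)$. That summand therefore has rank less than $\dim P(S)=\sum_{\chi\in b}\chi(1)$. But every $\chi\in b$ occurs in $M$. Hence $bM_\ell$ has a projective summand, which must be $P(S)$.

Finally, let $S=S_0$. We use a norm argument, as in [Ro]. Put $\Sigma_H=\sum_{h\in H}h$. At most 20 points of $\mathbf P^1(\mathbf F_p)$ have an $H$-stabilizer of order divisible by $\ell$. At least 130 points remain, and they form at least three orbits. Thus $\Sigma_H$ has rank at least 3 on $\mathbf k[\mathbf P^1(\mathbf F_p)]$, and (B2) gives $\Sigma_HS_0\ne0$.

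Choose $v\in P(S_0)$ such that $\Sigma_Hv$ has nonzero image in $S_0$. Then $x\mapsto xv$ maps $\mathbf kG\Sigma_H\cong\mathbf k[G/H]$ onto $P(S_0)$, and this surjection splits.

(4). Blocks of defect zero are again covered by the table. Consider a block $\{\psi^+,\psi^-\}$ of defect one, where $\psi^\pm$ takes the value $\pm2$ at involutions. It has two indecomposable $\mathbf kG$-modules, one projective and one simple. So it contains at most two types of indecomposable summands of permutation lattices. One has character $\psi^++\psi^-$. The other has irreducible character, necessarily $\psi^+$, since its value at an involution is nonnegative. The multiplicities of $\psi^\pm$ in $M$ are positive and distinct, so both types occur. ∎

### Odd primes

For odd $\ell$, each lattice $Y$ listed in Lemma 4 has an additive functor $\Phi_Y$ to $\mathbf F_\ell$-vector spaces that is one-dimensional on $Y$ and zero on the other indecomposable summands of $V_\ell$:
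$$\Phi_{P(L_k)}(X)=\operatorname{Hom}_G(X,L_k)^*,\qquad \Phi_{P(\mathbf F_\ell)}(X)=\Sigma_G\,(X/\ell X),\qquad \Phi_{Y_{\rm sgn}}(X)=\operatorname{Hom}_N(X(C_3),\mathrm{sgn})^*.$$

**Lemma 5.** *Let $\ell\in\{3,5,p\}$.*

1. *If $a\in\operatorname{Aut}V_\ell$ and $\det\Phi_Y(a)$ has odd order for every missing $Y$, then $[a]_\ell$ has odd order.*
2. *We have $[a_\ell]_\ell^2=1$.*
3. *For $\ell=3,5$, we have $\det\Phi_Y(a_\ell)=1$ for every missing $Y$.*

*Proof.* (1). By Lemma 2, $\Phi_Y(a_Y)=\det\Phi_Y(a)$. The ring $\operatorname{End}Y$ is local, so the kernel of $\Phi_Y:\operatorname{End}Y\to\mathbf F_\ell$ is its radical. Hence an odd power of $a_Y$ lies in the pro-$\ell$ group $1+\operatorname{rad}\operatorname{End}Y$. Now use (3).

(2). No missing summand involves $\eta$ or $\eta'$. For $\ell=3,5$ this is because these characters have defect zero. For $\ell=p$ it follows from (B4) and $(n-1)/2>29$. By (3), the class $[a_\ell]_\ell$ therefore has a $\sigma$-invariant representative. The claim follows from (2).

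(3). These functors also apply to odd maps, since odd maps commute with $\Sigma_G$ and with $N$. As $\Phi_Y(M_\ell)=0$,
$$\det\Phi_Y(a_\ell)=\det\Phi_Y(s_V)\det\Phi_Y(s_W).$$
For $Y=P(\mathbf F_\ell)$ both factors are $1$, because $s$ fixes the sum of all points of $G/K$.

For $Y=Y_{\rm sgn}$, only $K=A_4,S_3,C_3$ can contribute. The group $S_3$ contributes nothing, because $(G/S_3)^{C_3}=N/S_3$ and the sign character is nontrivial on $S_3$. For both $K=A_4$ and $K=C_3$, the $\tilde N$-set $(\tilde G/\tilde K)^{C_3}$ is $\tilde N/\tilde C_3$. So the two factors are the same sign, and their product is $1$. ∎

### The prime 2

**Lemma 6.**

1. *If $a\in\operatorname{Aut}V_2$ satisfies $\operatorname{Det}(a)(\mathrm{St})=1$ and $\operatorname{Det}(a)(\eta)\operatorname{Det}(a)(\eta')=1$, then $[a]_2=1$.*
2. *We can choose $f_2$ so that $[a_2]_2=1$.*

*Proof.* Since $\varepsilon p\equiv5\pmod8$, the field $\mathbf Q_2(\eta)$ is the unramified quadratic extension of $\mathbf Q_2$. Let $\mathcal O$ be its ring of integers.

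Both $\sigma$ and Frobenius interchange $\eta,\eta'$, and hence $S_+,S_-$. So $\operatorname{Ind}_G^{\tilde G}S_+$ is simple and defined over $\mathbf F_2$. Let $\tilde P$ be its projective cover over $\mathbf Z_2\tilde G$. The character of $\tilde P$ is $\operatorname{Ind}_G^{\tilde G}(\mathrm{St}+\eta)$, which contains $\mathrm{St}$ once. Its restriction $P$ to $G$ has character $2\,\mathrm{St}+\eta+\eta'$. It is the projective cover of the simple $\mathbf F_2G$-module that splits as $S_+\oplus S_-$. Thus $\operatorname{End}P$ is local with residue field $\mathbf F_4$.

Let $b$ be the principal block. Since $[G:H]$ is odd, $\mathbf Z_2$ is a summand of $bM_2$. Its complement has character $m(2\,\mathrm{St}+\eta+\eta')$, which vanishes at involutions. The complement therefore has zero Brauer quotient at every subgroup of order 2, so it is projective. Projective lattices are determined by their characters, and we obtain
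$$bM_2\cong\mathbf Z_2\oplus P^m.\tag{4}$$

(1). By Lemmas 2 and 4, the nonprincipal part of $\operatorname{Det}(a)$ lies in $\mathcal D(M_2)$. The summand $\mathbf Z_2$ in (4) accounts for the trivial character. It remains to realize the values at $\eta,\eta'$.

By Hilbert 90, and since the extension is unramified, $\operatorname{Det}(a)(\eta)=y/\bar y$ for some $y\in\mathcal O^\times$. As $\eta$ occurs once in $P$, the action on its multiplicity space is a ring homomorphism $\operatorname{End}P\to\mathcal O$. It is surjective modulo 2 because the residue field of $\operatorname{End}P$ is $\mathbf F_4$. Hence it is surjective, and also surjective on units.

Choose $g\in\operatorname{Aut}P$ mapping to $y$. Then $\operatorname{Det}(g)/\operatorname{Det}(g)^\sigma\in\mathcal D(M_2)$ has values $y/\bar y$ and $\bar y/y$ at $\eta$ and $\eta'$, and value $1$ elsewhere, as required.

(2). On $bM_2$, take $f_2$ to be the action of $s$ on $\mathbf Z_2\oplus\tilde P^m$. On $(1-b)M_2$, take any odd automorphism. Then $f_2^2=1$ on $bM_2$, so equation (2) gives $\operatorname{Det}(a_2)(\eta)\operatorname{Det}(a_2)(\eta')=1$.

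An odd involution $f$ of $bV_2$ defines a $\tilde G$-structure on it. It acts on $\operatorname{Hom}_G(\mathrm{St},\bar{\mathbf Q}_2\otimes bV_2)$ by the involution $h\mapsto fhs$. The $+1$-eigenspace has dimension equal to the multiplicity of $\mathrm{St}$ in that $\tilde G$-structure.

For $s_V$ and $f_2\oplus s_W$, these multiplicities are $\langle\tilde V,\mathrm{St}\rangle$ and $m+\langle\tilde W,\mathrm{St}\rangle$. They agree by equation (1). The two involutions therefore have equal determinants, and their product is the action of $a_2$. So $\operatorname{Det}(a_2)(\mathrm{St})=1$, and part 1 applies. ∎

## 6. Global units and the proof of Theorem A

For $t\in T$, put
$$u_t=\frac{t^2+t^{-2}}{t+t^{-1}}=t^{-1}\,\frac{1+t^4}{1+t^2}\in\mathbf QT.$$
The denominators are invertible because $|T|$ is odd. Up to a group element, this is one of the classical alternating units of $\mathbf ZT$. Indeed, if $x,y\in T$ generate the same subgroup, write $y=x^e$ with $e$ odd and positive. Then $(1+y)/(1+x)=1-x+\dots+x^{e-1}$ is integral, and by symmetry so is its inverse.

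The unit $u_t$ has augmentation $1$ and commutes with $w$. It therefore acts by right multiplication on $\mathbf ZG(1+w)\cong\mathbf Z[G/C_2]$, which is a summand of $W$. Extend this action by the identity to $V=M\oplus W$. Let $U\le\operatorname{Aut}V$ be the group generated by the $u_t$.

Let $\mu_n\subset\mathbf F_{p^2}^\times$ be the group of $n$-th roots of unity. For $\tau\in\mu_n$ we have $\tau+\tau^{-1}\in\mathbf F_p^\times$. Put
$$v_k(\tau)=\prod_{j=1}^k\frac{\tau^{2j}+\tau^{-2j}}{\tau^j+\tau^{-j}}\in\mathbf F_p^\times.$$
Fix the isomorphism $T\to\mu_n$, $t\mapsto\tau$, given by a ratio of eigenvalues.

**Lemma 7.** *We have $[u_t]_2=1$. For $\ell=3,5$ and every missing $Y$, we have $\det\Phi_Y(u_t)=1$. For $\ell=p$, we have $\det\Phi_{P(L_k)}(u_t)=v_k(\tau)$.*

*Proof.* Let $\nu=\prod\theta(u_t)$, the product being over nontrivial characters of $T$ up to inversion. This is a Galois-invariant unit, so $\nu=\pm1$.

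The number $\operatorname{Det}(u_t)(\chi)$ is the determinant of $u_t$ on the $w$-fixed vectors of the dual of $\chi$. Each nontrivial character of $T$ occurs twice in $\mathrm{St}$ and once in each of $\eta,\eta'$, and $w$ pairs it with its inverse. So the values at $\mathrm{St},\eta,\eta'$ are $\nu^2,\nu,\nu$. Lemma 6 gives $[u_t]_2=1$.

For $\ell=3,5$, the claim follows because $u_t$ has augmentation $1$ and $(G/C_2)^{C_3}$ is empty.

Finally, $\operatorname{Hom}_G(\mathbf Z[G/C_2],L_k)=L_k^w$. Over $\mathbf F_{p^2}$, the space $L_k$ is a sum of lines indexed by $|j|\le k$, on which $t$ acts by $\tau^j$. The element $w$ interchanges the lines $j$ and $-j$. Each $j\ge1$ thus contributes one $w$-fixed line, on which $u_t$ acts by the $j$-th factor of $v_k(\tau)$. On the line $j=0$, it acts trivially. ∎

**Proposition 8.** *Let $p>29$ be a prime with $p\equiv\pm29\pmod{120}$. Suppose that*

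$(*)$ *the vectors $(v_k(\tau))_{k\in\mathcal K}$, for $\tau\in\mu_n$, span $(\mathbf F_p^\times/\mathbf F_p^{\times2})^{\mathcal K}\cong\mathbf F_2^{15}$.*

*Then $M\cong M^\sigma$.*

*Proof.* Choose $f_2$ as in Lemma 6. By $(*)$, the vectors generate a subgroup of odd index in $(\mathbf F_p^\times)^{\mathcal K}$, and this subgroup contains the Sylow 2-subgroup. By Lemma 7, there is therefore $u\in U$ such that $\det\Phi_{P(L_k)}(a_pu)$ has odd order for every $k\in\mathcal K$.

By Lemmas 5 and 7, the class $[a_\ell u]_\ell$ has odd order for each $\ell\in\{3,5,p\}$. Let $r$ be an odd common multiple of these three orders. Since $[a_\ell]_\ell^2=1$,
$$[a_\ell u^r]_\ell=[a_\ell u]_\ell^r=1\qquad(\ell=3,5,p).$$
We also have $[a_\ell u^r]_\ell=1$ at $\ell=2$, by Lemmas 6 and 7, and at every other prime, by Lemma 4. After composing each $f_\ell$ with an automorphism of $M_\ell$, we may thus assume
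$$\operatorname{Det}(a_\ell)=\operatorname{Det}(u)^{-r}\qquad\text{for all }\ell.$$

Cancellation over $\mathbf Q$ gives an odd automorphism $f_0$ of $\mathbf QM$. Put $a_0=s_V(f_0\oplus s_W)$. Every simple $\mathbf QG$-module occurs in $\mathbf QM$, so $\mathcal D(\mathbf QV)=\mathcal D(\mathbf QM)$ by Lemma 2. We may therefore adjust $f_0$ so that $\operatorname{Det}(a_0)=\operatorname{Det}(u)^{-r}$.

Now $\operatorname{Det}(f_0^{-1}f_\ell)=\operatorname{Det}(a_0^{-1}a_\ell)=1$ for all $\ell$. Since all Schur indices are $1$, Lemma 1 applies to $M$ and $M^\sigma$. ∎

**Proposition 9.** *Condition $(*)$ holds for $p>5\cdot10^6$.*

*Proof.* Let $\lambda$ be the quadratic character of $\mathbf F_p$, so that $\lambda(-1)=\varepsilon$. If $(*)$ fails, there is a nonempty $I\subseteq\mathcal K$ such that $\prod_{k\in I}v_k(\tau)$ is a square for every $\tau\in\mu_n$.

Let $c_j$ be the monic polynomial of degree $j$ with $c_j(z+z^{-1})=z^j+z^{-j}$. Discarding squares, we obtain
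$$F=\prod_{j\in J}c_j,\qquad J\subseteq\{1,3,\dots,29\}\cup\{2,4,\dots,58\},$$
with $\lambda(F(\tau+\tau^{-1}))=1$ for all $\tau\in\mu_n$. Its degree is at most $225+870=1095$, and $F(-x)=(-1)^{\deg F}F(x)$.

Put $k_0=\max I$. Then $\max J=2k_0$, since $c_{2k_0}$ occurs exactly once in the original product. Let $\xi\in\bar{\mathbf F}_p$ have order $8k_0$. Then $\xi+\xi^{-1}$ is a simple root of $c_{2k_0}$ and is not a root of $c_j$ for $j<2k_0$. So $F$ has a simple root different from $\pm2$.

The elements $x\in\mathbf F_p$ with $\lambda(x^2-4)=-\varepsilon$ are the $n-1$ elements $\pm(\tau+\tau^{-1})$ with $1\ne\tau\in\mu_n$. For $x=\tau+\tau^{-1}$, taking the square root of $\tau$ in $\mu_n$ gives $2+x=(\tau^{1/2}+\tau^{-1/2})^2$. Hence
$$\lambda(2+x)=1,\qquad\lambda(2-x)=\lambda(4-x^2)=-1.$$

Choose $\delta\in\{0,1\}$ with $(-1)^\delta=\varepsilon^{\deg F}$, and put $g(x)=(x+2)^\delta F(x)$. Then $\lambda(g(x))=1$ whenever $\lambda(x^2-4)=-\varepsilon$. Allowing for $x=\pm2$, we get
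$$\sum_{x\in\mathbf F_p}\bigl(1-\varepsilon\lambda(x^2-4)\bigr)\lambda(g(x))\ \ge\ 2(n-1)-2\ \ge\ p-5.$$

Weil's bound [LN, Theorem 5.41] gives $|\sum_x\lambda(h(x))|\le(\deg h-1)\sqrt p$ for a monic polynomial $h$ that is not a square. Both $g$ and $(x^2-4)g$ have a simple root, and their degrees are at most 1096 and 1098. Therefore $p-5\le2192\sqrt p$. This is false for $p>5\cdot10^6$, where $\sqrt p>2236$. ∎

Propositions 8 and 9 prove Theorem A.

## 7. The wreath product construction

In this section $G$ and $G'$ are arbitrary finite groups.

**Proof of Theorem B.** Put $B=G\times G'$. Realize $X_i=\mathbf Z[G/H_i]$, for $i=0,1$, as full lattices in one $\mathbf QG$-module $\mathcal X$. Likewise realize $Y_j=\mathbf Z[G'/H_j']$ in one $\mathbf QG'$-module $\mathcal Y$. Put
$$\mathcal V=\mathbf Q\Gamma\otimes_{\mathbf QB^3}(\mathcal X\otimes\mathcal Y)^{\otimes3}.$$
For $a,b\in\{1,2,3\}$, with $\delta$ the Kronecker symbol, define the lattice
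$$M_{ab}=\mathbf Z\Gamma\otimes_{\mathbf ZB^3}\bigotimes_{c=1}^3\bigl(X_{\delta_{ac}}\otimes Y_{\delta_{bc}}\bigr)\subset\mathcal V.$$
Then $M_{11}\cong\mathbf Z[\Gamma/\Delta_1]$ and $M_{12}\cong\mathbf Z[\Gamma/\Delta_2]$.

Let $A=\operatorname{End}_B(\mathcal X\otimes\mathcal Y)$. Frobenius reciprocity gives
$$E=\operatorname{End}_\Gamma\mathcal V=A^{\otimes3}\rtimes S_3.$$
Here $\pi\in S_3$ acts by $\gamma\otimes v\mapsto\gamma\pi^{-1}\otimes\pi(v)$, where $\pi(v)$ is obtained by permuting the tensor factors. Thus $\pi M_{ab}=M_{\pi(a)\pi(b)}$. If $\alpha_c$ denotes $\alpha$ acting in the $c$-th factor, then $\pi\alpha_c\pi^{-1}=\alpha_{\pi(c)}$.

Any surjection from $E$ onto a division algebra sends transpositions to $\pm1$, so the image of $S_3$ is central. The three commuting copies of $A$ then have the same image, and the division algebra is commutative. Hence $E$ satisfies the hypothesis of Lemma 1.

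Take $f_0=\mathrm{id}_{\mathcal V}$, and fix a prime $\ell$. By hypothesis, one of the following cases applies.

- There is $\beta\in\operatorname{Aut}_{G'}(\mathbf Q_\ell\otimes\mathcal Y)$ carrying $(Y_0)_\ell$ onto $(Y_1)_\ell$. Put $f_\ell=\beta_2\beta_1^{-1}$.
- There is $\alpha\in\operatorname{Aut}_G(\mathbf Q_\ell\otimes\mathcal X)$ carrying $(X_0)_\ell$ onto $(X_1)_\ell$. Then $\alpha_3\alpha_1^{-1}$ carries $(M_{11})_\ell$ onto $(M_{31})_\ell$. Put $f_\ell=(1\,2\,3)\,\alpha_3\alpha_1^{-1}$.

In both cases $f_\ell$ carries $(M_{11})_\ell$ onto $(M_{12})_\ell$. Moreover $\operatorname{Det}(f_\ell)=1$, because the $\alpha_c$ are conjugate, the $\beta_c$ are conjugate, and a 3-cycle is a commutator in $S_3$. Lemma 1 gives $M_{11}\cong M_{12}$.

If both given pairs are nonconjugate, the four groups $H_{ij}$ are pairwise nonconjugate in $B$. Conjugation in $\Gamma$ only permutes the three factors and conjugates each within $B$. So $\Delta_1$ and $\Delta_2$ are not conjugate. ∎

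**Proof of Corollary C.** We use Conlon's criterion in the form of [Su, Proposition 3.1]. For two subgroups, the following are equivalent:

- they are $\mathbf Z_\ell$-equivalent for all $\ell$;
- their coset spaces are isomorphic as $K$-sets for every hypo-elementary subgroup $K$;
- there is a conjugacy-preserving bijection between their hypo-elementary subgroups.

(1). The criterion gives one implication. For the other, suppose that $K$ is not hypo-elementary.

The table of marks of $K$ is invertible over $\mathbf Q$. So there are finite $K$-sets $\Omega_0,\Omega_1$ with equal numbers of fixed points for every proper subgroup, but different numbers for $K$. Add a regular orbit to each. They are then faithful and have the same size $e$, so they give embeddings $\iota_0,\iota_1:K\to S_e$.

The images $H_0,H_1$ are nonconjugate, having different numbers of fixed points. For every proper subgroup $K'<K$, the $K'$-sets $\Omega_0,\Omega_1$ are isomorphic, so $\iota_0(K')$ and $\iota_1(K')$ are conjugate. By the criterion, $H_0,H_1$ are $\mathbf Z_\ell$-equivalent for all $\ell$, and hence also $\mathbf Q$-equivalent.

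Apply Theorem B to two copies of this pair, with $\Gamma=(S_e\times S_e)^3\rtimes S_3$. Embed $K$ in $\Delta_1$ by
$$\iota=\bigl((\iota_1,\iota_1),(\iota_0,\iota_0),(\iota_0,\iota_0)\bigr).$$
Then $\iota(K)$ fixes a point of $\Gamma/\Delta_1$. If it fixed a point of $\Gamma/\Delta_2$, the group $(\iota_1,\iota_1)(K)$ would be conjugate into $H_{10}$, $H_{01}$ or $H_{00}$. This would make $H_1$ conjugate to $H_0$. So it fixes no point of $\Gamma/\Delta_2$.

(2). Let $r$ be a product of two distinct primes not dividing $q(q-1)$, and let $K$ be the Galois group of $x^r-q$ over $\mathbf Q_q$. Its inertia group is cyclic of order $r$, and Frobenius acts on it by $q$-th powers. So $[K,K]$ has order $r$, which is not a prime power. Thus $K$ is not hypo-elementary. Take $\Gamma,\Delta_1,\Delta_2,\iota$ as in part 1.

We use the following consequence of Hilbert irreducibility and weak approximation [Sa, §5]. Suppose a finite group $\Gamma$ has a faithful representation over $\mathbf Q$ with purely transcendental field of invariants. Then every continuous homomorphism $\operatorname{Gal}(\bar{\mathbf Q}_q/\mathbf Q_q)\to\Gamma$ is, up to conjugacy, the restriction of a surjection $\operatorname{Gal}(\bar{\mathbf Q}/\mathbf Q)\to\Gamma$.

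Our group $\Gamma$ satisfies this hypothesis. Let it permute variables $x_{a,i,j}$ and $y_a$ in the natural way, where $1\le a\le3$, $1\le i\le2$ and $1\le j\le e$. Let $z_{a,i,j}$ be the $j$-th elementary symmetric function of $x_{a,i,1},\dots,x_{a,i,e}$. The invariant field of the base group is generated by the $y_a$ and the $z_{a,i,j}$. Since the Vandermonde matrix is invertible, we may replace the latter by the $S_3$-invariants $\sum_a y_a^c z_{a,i,j}$, for $c=0,1,2$. These invariants and the elementary symmetric functions of the $y_a$ freely generate the invariant field of $\Gamma$.

There is therefore a Galois extension $L/\mathbf Q$ with group $\Gamma$ and with decomposition group $\iota(K)$ at a prime above $q$. The fields $F_i=L^{\Delta_i}$ are integrally equivalent. The field $F_i$ embeds in $\mathbf Q_q$ exactly when $\iota(K)$ fixes a point of $\Gamma/\Delta_i$, which holds for $i=1$ and fails for $i=2$. So the fields are not locally isomorphic, and by Iwasawa's theorem (see [Su, §2]) their adele rings are not isomorphic. ∎
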